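\documentclass[a4paper, oneside]{article}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{cite}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{problem}[definition]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\digs}{\Sigma}
\newcommand{\Mul}{\Pi}
\newcommand{\trsh}{\Xi}
\DeclareMathOperator{\real}{real}

\begin{document}

\title{A Short Proof that the Trace Subshifts of Fractional Multiplication Automata Are Not Synchronizing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p>q>1$ be coprime. Kopra proved that the cellular automaton multiplying by $p/q$ in base $pq$ has a trace subshift which is not synchronizing, and whose restriction to the digits below $p$ is not sofic. We derive both statements from one elementary inequality for paths in a graph of residues modulo $pq$. The same graph shows that the trace subshift is coded, which answers a question of Kopra.
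\end{abstract}

\noindent\textbf{Keywords:} cellular automata, trace subshifts, sofic subshifts, synchronizing subshifts, coded subshifts

\section*{Introduction}

A cellular automaton (CA) rewrites a bi-infinite sequence of symbols by applying one local rule at every position. Multiplication by $p/q$ in base $pq$, for coprime $p>q>1$, is an operation of this kind, because carries travel only a bounded distance. The resulting CA $\Mul_{p/q,pq}$ was introduced by Kari~\cite{Kari12b}. Watching a single digit while the CA runs produces a \emph{trace}, and all traces together form the \emph{trace subshift} $\trsh_{p/q}$.

Traces are related to a problem of Mahler~\cite{Mah68}, as Kari observed in~\cite{Kari12a}. In its general form~\cite{FLP95} the problem asks whether some $\xi>0$ keeps the fractional part of $(p/q)^n\xi$ below $1/q$ for all $n\in\N$. For such a number the first digit after the radix point would stay in $\digs_p=\{0,\dots,p-1\}$ forever.

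Kopra~\cite[Theorems 3.18 and 3.21]{Kop21} proved that $\trsh_{p/q}\cap\digs_p^\Z$ is not sofic and that $\trsh_{p/q}$ is not synchronizing. His proofs, the only ones known to us, translate traces into the numeration system of~\cite{AFS08}, classify the sets of letters that can precede a word, count exactly the words with the larger number of predecessors, and end with an aperiodicity lemma. The second theorem also relies on the transitivity of the CA~\cite{KK17} and on a density theorem for orbits under the joint action of the CA and the shift~\cite{Har12}.

In this paper we reprove the two results, as Theorems~\ref{notsofic} and~\ref{notsynch}, directly from the definitions. We read traces along the paths of a graph whose vertices are numbers in $[0,pq)$. Two paths with the same label move apart by the factor $p/q$ at each step, so a path that starts at an integer is the lowest one with its label. If it arrives at $b$, then its label cannot be continued by the label of a long path from a vertex slightly below $b$. The first theorem follows because one path inside $[0,p)$ visits infinitely many such vertices $b$, and the second because such vertices are dense in $[0,pq)$.

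The strategy of following the endpoints of intervals is borrowed from the theory of $\beta$-shifts, where the orbit of $1$ decides whether the shift is sofic or synchronizing~\cite{Par60,Ber86,Bla89}. The use of the $\beta$-transformation in Mahler's problem goes back to~\cite{Mah68,Fla92}. Integers and the growing denominators along their orbits are also central in~\cite{Kop21}, where they appear as configurations ending in zeroes. The simplification comes from using their minimality, which makes the classification, the counting and the two external theorems unnecessary.

Section~\ref{secCoded} is not needed for the main results. There we show that $\trsh_{p/q}$ is coded, as is every subshift factor of $\Mul_{p/q,pq}$. This answers~\cite[Problem 3.20]{Kop21}, where the opposite answer was expected.

\section{Preliminaries}

We mostly keep the notation of~\cite{Kop21} and refer to~\cite{LM95} for background. Let $\N=\{0,1,\dots\}$ and $\digs_n=\{0,\dots,n-1\}$. For real numbers, $\xi\equiv\eta\pmod m$ means that $\xi-\eta\in m\Z$, and $\xi\bmod m$ is the number in $[0,m)$ congruent to $\xi$.

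Over a finite alphabet $A$, the elements $x\in A^\Z$ are called \emph{configurations}. We write $x[i,j]=x[i]\cdots x[j]$, allowing $j=\infty$. A \emph{subshift} is a nonempty closed set $X\subseteq A^\Z$ with $\sigma(X)=X$, where $\sigma(x)[i]=x[i+1]$. Its language $L(X)$ consists of the finite subwords of its elements. A configuration lies in $X$ exactly when all its finite subwords lie in $L(X)$.

\begin{definition}
A subshift $X$ is \emph{sofic} if a deterministic finite automaton recognizes $L(X)$. A word $w\in L(X)$ is \emph{synchronizing} if $uw\in L(X)$ and $wv\in L(X)$ always imply $uwv\in L(X)$. A \emph{synchronizing subshift} is a transitive subshift that has such a word.
\end{definition}

\begin{definition}
The \emph{trace subshift} of a bijective CA $F$ on $A^\Z$ is the set of all sequences $(F^t(x)[0])_{t\in\Z}$ with $x\in A^\Z$. It is a factor of $F$. The CA is \emph{regular}~\cite{Kur97} if it has only sofic subshift factors.
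\end{definition}

\section{A Graph for Multiplication Automata}

From now on $p>q>1$ are coprime and $\beta=p/q$. Let
\[D=\{m/(pq)^k\mid m,k\in\N\}.\]
This set contains $\beta$ and $\beta^{-1}$, and it is closed under sums, products and nonnegative differences. Call $x\in\digs_{pq}^\Z$ \emph{finite} if it has finitely many nonzero digits. The map $\real(x)=\sum_i x[i](pq)^{-i}$ is a bijection from the finite configurations to $D$, and $x[0]=\fl{\real(x)\bmod pq}$.

The multiplication automata on $\digs_{pq}^\Z$ are given by
\[\Mul_{p,pq}(x)[i]=p\,(x[i]\bmod q)+\fl{x[i+1]/q},\qquad \Mul_{p/q,pq}=\sigma^{-1}\circ\Mul_{p,pq}^2.\]
Both send finite configurations to finite configurations. The first multiplies $\real(x)$ by $p$, because $pd=p\,(d\bmod q)+pq\fl{d/q}$ for each digit $d$. Hence the second multiplies $\real(x)$ by $\beta$. Exchanging $p$ and $q$ gives its inverse on finite configurations, and so everywhere by continuity.

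Let $\trsh_{p/q}$ be the trace subshift of $\Mul_{p/q,pq}$ and let $L=L(\trsh_{p/q})$. A finite part of a trace depends on only finitely many digits of the configuration, so $L$ is the set of finite prefixes of the sequences
\begin{equation}\label{lang}
\bigl(\fl{\beta^i\xi\bmod pq}\bigr)_{i\in\N},\qquad \xi\in D.
\end{equation}

\begin{definition}
The graph $G$ has the vertex set $D\cap[0,pq)$. It has an edge $a\to a'$, labeled by $\fl{a}$, whenever $a'\equiv\beta a\pmod p$.
\end{definition}

All paths below are in $G$ and may repeat vertices. The label of a path is the sequence of the labels of its edges. Every finite path can be continued forever, since $a\to(\beta a\bmod p)$ is always an edge. Note that
\begin{equation}\label{step}
\eta\equiv a\pmod{pq}\implies\beta\eta\equiv\beta a\pmod p.
\end{equation}
Thus for $\xi\in D$ the vertices $\beta^i\xi\bmod pq$ $(i\in\N)$ form a path, which we call the \emph{path of $\xi$}. The proof of the next lemma is an arithmetic form of the partial permutivity used in~\cite{Kop21}.

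\begin{lemma}\label{paths}
$L$ is the set of labels of finite paths.
\end{lemma}
\begin{proof}
By~\eqref{lang} it suffices to show that every path $a_0\to\cdots\to a_n$ is the beginning of the path of some $\xi\in D$. For $n=0$ take $\xi=a_0$. Let $n>0$ and suppose that $\xi$ works for $a_0\to\cdots\to a_{n-1}$. Then $\beta^n\xi\equiv a_n\pmod p$ by~\eqref{step}. Adding $kpq^n$ to $\xi$, where $k\in\N$, adds $kp^{i+1}q^{n-i}$ to $\beta^i\xi$. For $i<n$ this is a multiple of $pq$. For $i=n$ it is $kp^{n+1}$, which runs through all multiples of $p$ modulo $pq$ because $p$ and $q$ are coprime. So a suitable $k$ also achieves $\beta^n\xi\equiv a_n\pmod{pq}$.
\end{proof}

\section{Forbidden Words of the Trace Subshift}

We first check that paths with equal labels move apart at the rate $\beta$. This is a one-step version of the fact, used in~\cite{AFS08,Kop21}, that the trace of a number determines its fractional part.

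\begin{lemma}\label{expand}
If $c\to c'$ and $d\to d'$ are edges with $\fl{c}=\fl{d}$ and $\fl{c'}=\fl{d'}$, then $c'-d'=\beta(c-d)$.
\end{lemma}
\begin{proof}
The two sides are congruent modulo $p$, and they differ by less than $1+\beta\leq 1+p/2<p$.
\end{proof}

The next lemma supplies all the forbidden words that we need.

\begin{lemma}\label{key}
Let $a<b$ be vertices with $\fl{a}=\fl{b}$. Let $u$ be the label of a path from an integer to $b$, and let $z$ be the label of an infinite path from $a$. Then $uv\notin L$ for every sufficiently long prefix $v$ of $z$.
\end{lemma}
\begin{proof}
Let the two paths be $b_0\to\cdots\to b_n=b$ and $a=a_0\to a_1\to\cdots$. Suppose that $uv\in L$, where $v$ is the prefix of $z$ of length $k+1$. By Lemma~\ref{paths}, $uv$ labels a path $c_0\to\cdots\to c_{n+k+1}$. Then $\fl{c_{n+i}}=\fl{a_i}$ for $0\leq i\leq k$ and, as $\fl{a}=\fl{b}$, also $\fl{c_i}=\fl{b_i}$ for $0\leq i\leq n$. Since $b_0$ is an integer, $c_0\geq b_0$. Repeated use of Lemma~\ref{expand} gives first $c_n-b=\beta^n(c_0-b_0)\geq0$ and then
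\[1>c_{n+k}-a_k=\beta^k(c_n-a)\geq\beta^k(b-a).\]
This fails for all large $k$.
\end{proof}

\begin{theorem}\label{notsofic}
The subshift $\trsh_{p/q}\cap\digs_p^\Z$ is not sofic. More generally, no subshift $X$ with $\trsh_{p/q}\cap\digs_p^\Z\subseteq X\subseteq\trsh_{p/q}$ is sofic.
\end{theorem}
\begin{proof}
Put $a_i=\beta^i$ for $i\leq0$ and $a_{i+1}=\beta a_i\bmod p$ for $i\geq0$. This is a bi-infinite path inside $[0,p)$, so its label $y=(\fl{a_i})_{i\in\Z}$ lies in $X$ by Lemma~\ref{paths}. By induction on $n\in\N$, the number $q^na_n$ is an integer congruent to $p^n$ modulo $q$. Thus $a_n$ has denominator exactly $q^n$, and $a_0,a_1,\dots$ are distinct.

Suppose that a deterministic finite automaton recognizes $L(X)$. By the pigeonhole principle there are distinct $m,n>0$ such that $y[m]=y[n]$ and the words $y[0,m-1]$ and $y[0,n-1]$ lead to the same state. Name them so that $a_m<a_n$. For every prefix $v$ of $y[m,\infty]$ the automaton accepts $y[0,m-1]v$, and hence $y[0,n-1]v\in L(X)\subseteq L$. Since $a_0=1$ is an integer, this contradicts Lemma~\ref{key} with $a=a_m$ and $b=a_n$.
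\end{proof}

The case $X=\trsh_{p/q}$ gives the following.

\begin{corollary}
$\Mul_{p/q,pq}$ has a non-sofic trace subshift and is therefore not regular.
\end{corollary}

\begin{theorem}\label{notsynch}
No word of $L$ is synchronizing, so $\trsh_{p/q}$ is not a synchronizing subshift.
\end{theorem}
\begin{proof}
Given $w\in L$, take an infinite path $a=a_0\to a_1\to\cdots$ whose label $z$ begins with $w$. Choose positive integers $k,n$ such that $b=kp/q^n$ is larger than $a$, but so close to $a$ that
\[\fl{a_i+\beta^i(b-a)}=\fl{a_i}\quad\text{for }0\leq i\leq\abs{w}.\]
The numbers $a_i+\beta^i(b-a)$ then form a path from $b$ with label $w$.

By coprimality there is an $m\in\N$ with $p^{n-1}m\equiv k\pmod{q^{n+1}}$. Multiplying by $p/q^n$ gives $\beta^nm\equiv b\pmod{pq}$, so the first $n$ edges of the path of $m$ lead from an integer to $b$. Let $u$ be their label. Joining the two paths at $b$ shows that $uw\in L$. On the other hand, by Lemma~\ref{key} the sequence $z$ has a prefix $wv\in L$ with $uwv\notin L$.
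\end{proof}

\begin{example}
Let $p/q=3/2$ and $w=1$. Take the path $1\to\frac32\to\frac94\to\cdots$ with label $z=112\cdots$, and let $b=\frac32$ and $u=1$. The words $uw=11$ and $wv=112$ belong to $L$. The word $uwv=1112$ does not, because $\beta^2(b-a)=\frac98>1$.
\end{example}

\section{The Trace Subshift as a Coded Subshift}\label{secCoded}

\begin{definition}
A subshift $X$ is \emph{coded} if there is a set $C$ of nonempty words such that $L(X)$ consists of the subwords of finite concatenations of words from $C$.
\end{definition}

As for $\beta$-shifts~\cite{Ber86}, we use the words whose paths can end anywhere in a full interval.

\begin{theorem}\label{coded}
The subshift $\trsh_{p/q}$ is coded.
\end{theorem}
\begin{proof}
Let $U=D\cap[0,1)$. Let $C$ be the set of nonempty words that label, for every $c\in U$, some path from a vertex of $U$ to $c$. Then $C\subseteq L$, and joining paths from right to left shows that $C$ is closed under concatenation. It remains to find a given $w\in L$ inside a word of $C$.

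Choose $\xi\in D$ so that the label of its path begins with $w$. This property survives a small increase of $\xi$, so we may assume that $\xi=kpq\beta^{-n}$ for some $k\in\N$ and $n\geq\abs{w}$. Take $r\in\N$ with $\beta^{-r}\xi<1$. Put $a_i=\beta^i\xi\bmod pq$ for $-r\leq i\leq n$ and $a_i=0$ for $i>n$. Since $a_n=0$, this is a path, and it starts in $U$. Choose $M>n$ so large that $\fl{a_i+\beta^{i-M}}=\fl{a_i}$ for $-r\leq i\leq n$. For every $c\in U$ the numbers
\[a_i+\beta^{i-M}c\qquad(-r\leq i\leq M)\]
have the same integer parts as the $a_i$, and they form a path from $U$ to $c$. Its label contains $w$ and does not depend on $c$, so it is the required word of $C$.
\end{proof}

\begin{corollary}
Every subshift factor of $\Mul_{p/q,pq}$ is coded.
\end{corollary}
\begin{proof}
A subshift factor of a CA is a factor of the trace subshift obtained by watching some finite interval of cells. For $\Mul_{p/q,pq}$ each of these is conjugate to $\trsh_{p/q}$ by~\cite[Proposition 2.9]{Kop21}. Finally, subshift factors of coded subshifts are coded~\cite{BH86}.
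\end{proof}

\section{Conclusions}

We have described the language of $\trsh_{p/q}$ by the single congruence $a'\equiv\beta a\pmod p$, and deduced that $\trsh_{p/q}$ is coded but not synchronizing and that $\trsh_{p/q}\cap\digs_p^\Z$ is not sofic. The proof of Theorem~\ref{notsynch} used the freedom to choose among the $q$ edges leaving each vertex. Inside $[0,p)$ only one of these edges remains, and the same proof would need the orbits of $1,\dots,p-1$ under $a\mapsto\beta a\bmod p$ to have a dense union. We do not know whether they do.

\begin{problem}
Does $\trsh_{p/q}\cap\digs_p^\Z$ have a synchronizing word?
\end{problem}

\end{document}
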